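# Due dates double the exponent: the complexity of Lawler–Moore scheduling with small jobs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximum lateness on $m$ identical machines can be minimized in time $O(np^{2m-2})$, where $p$ is the largest processing time. Known reductions reach only the exponent $m-1$, and they start from SETH, which has since been refuted. We prove that the true exponent is $2\sigma m+o(m)$, where $2^{\sigma w}$ is the cost of satisfiability on formulas of pathwidth $w$. So the exponent $2m$ can be improved by a constant factor if and only if the textbook dynamic program for such formulas can be improved exponentially. If that program is optimal, the exponent is $2m-O(1)$.

We also solve the weighted tardy jobs problem in time $O(n\log n+np^{2m})$. Finally, we show that on unrelated machines the exponent of $n$ is at least $(m-4)\sigma$, whatever polynomial dependence on $p$ is allowed.

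## 1. Introduction

There are $n$ jobs with positive integer processing times $p_j\le p$, due dates $d_j$ and weights $w_j$. Their total processing time is $P\le np$. The number $m$ of machines is fixed.

### Previous results

- Lawler and Moore [9] solve $Pm\|L_{\max}$ in time $O(nP^{m-1})$ and $Pm\|\sum w_jU_j$ in time $O(nP^m)$.
- Klein, Polak and Rohwedder [7] solve $Pm\|\sum p_jU_j$ in time $np^{O(m)}$.
- Bringmann, Hermelin, Koana and Shabtay [2] obtain $O(np^{2m-2})$ for $Pm\|L_{\max}$ and $Pm\|\sum w_jC_j$, and $O(n^2p^{2m-1})$ for $Pm\|\sum w_jU_j$, after sorting. They ask for stronger lower bounds, and whether unrelated machines admit time $p^{O(1)}n$.
- Jansen, Schumacher and Wambsganz [6] solve $Pm\|\sum w_jU_j$ in time $\tilde O(n+d_{\max}^{m+1})$.
- Assuming SETH, Bringmann, Dürr and Węgrzycki [1] exclude time $2^{o(n)}P^{m-1-\varepsilon}$ for $L_{\max}$ and time $2^{o(n)}P^{m-\varepsilon}$ for $\sum p_jU_j$.

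These results leave the exponent of $p$ between about $m$ and about $2m$. The smaller value looked plausible, since $d$-dimensional Subset Sum with entries at most $p$ can be solved in time $O(n+p^{d+\varepsilon})$ [3]. Moreover, ETH, and with it SETH, was recently refuted [11] (see also [10]). So even the lower bound $m-1$ has lost its hypothesis.

### New results

A *path decomposition* of a CNF formula $\varphi$ is a sequence of sets of variables, called bags. Every clause must lie in some bag, and every variable must occur in an interval of bags. Let $\sigma$ be the infimum of all $s$ such that satisfiability can be decided in time $2^{sw}|\varphi|^{O(1)}$, given a path decomposition with bags of size at most $w$.

Dynamic programming gives $\sigma\le1$. The statement $\sigma=1$ is Lampis's *primal pathwidth hypothesis* [8], which is equivalent to the optimality of many standard dynamic programs. I know of no algorithm showing $\sigma<1$. Slightly subexponential bounds for $k$-SAT do not directly give one, since the number of variables may be any polynomial in $w$. The theorems below hold whatever the value of $\sigma$.

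**Theorem 1.** Let $\operatorname{ex}(m)$ be the infimum of all $c\geq 1$ such that $Pm\|L_{\max}$ can be solved in time $O((n+p)^c)$. Then
$$\operatorname{ex}(m)\ge(2m-9)\sigma\quad(m\ge5),\qquad\text{and}\qquad\lim_{m\to\infty}\frac{\operatorname{ex}(m)}m=2\sigma .$$
The same holds for $Pm\|\sum U_j$ and $Pm\|\sum p_jU_j$. The lower bound holds already for deciding whether all jobs can be on time.

If $\sigma=1$, then $2m-9\le \operatorname{ex}(m)\le 2m-1$, so the algorithm of [2] is optimal up to an additive constant in the exponent. If $\sigma<1$, it can be improved by a constant factor in the exponent for all large $m$.

**Theorem 2.** For every fixed $m\ge1$, $Pm\|\sum w_jU_j$ can be solved in time $O(n\log n+np^{2m})$.

By Theorem 1, this exponent is also optimal up to an additive constant if $\sigma=1$.

**Theorem 3.** Let $m\ge5$ and $a\ge1$. If $Rm\|L_{\max}$ with all $p_{ij}\in\{1,\dots,p\}$ can be solved in time $p^{O(1)}n^a$, then $a\ge(m-4)\sigma$.

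Thus time $p^{O(1)}n$ on six unrelated machines would give $\sigma\le1/2$, and such a bound for every $m$ would give $\sigma=0$.

I do not determine the additive constants. The exponent of $Pm\|\sum w_jC_j$ also remains open.

### The idea

Suppose jobs have sizes $Q+\theta$ with $\theta$ small. A load then records two numbers: the number of jobs and the sum of their offsets $\theta$. Each can range over almost $p$ values, so a machine can store almost $2\log_2 p$ bits.

The difficulty is to use this storage. A due date inspects only the most loaded machine and gives only an inequality. Also, any job can go to any machine.

We arrange the machines on a path and let the offsets drift over time. A duality argument then forces the job counts to be tight at every inspection, and lets jobs move only between neighbours. The loads follow an invertible linear system of dimension $2m-6$, which can be steered from one end. All remaining errors have the same sign, so a single checksum controls them.

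Sections 2–4 give this reduction. In these sections, implicit constants may depend on $m$ and on a constant $B$ introduced in Section 3.

## 2. From formulas to banded systems

A *$D$-banded system* is a system $Az=t$ in $0/1$ variables, with $L$ rows and integer entries of absolute value at most $\Delta$. Its columns form $L$ groups of at most $N$ columns each. Columns of group $\tau$ vanish outside rows $\tau,\dots,\tau+D-1$. The following encoding is in the spirit of [5].

**Lemma 4.** Fix $D\ge2$. Satisfiability with bags of size at most $w$ reduces in polynomial time to a $D$-banded system with $L=O(|\varphi|)$, $N=2w$ and $\Delta=O(w2^{w/(D-1)})$.

*Proof.* After repeating and deleting bags, we may assume that the $r$-th bag contains the $r$-th clause. Colour the intervals of the variables with $w$ colours, called slots, so that variables in a common bag have different slots. Introduce a bit for each bag and slot. A slot is *kept* at bag $r$ if it holds the same variable in bags $r-1$ and $r$.

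Split the slots into $D-1$ words of at most $k=\lceil w/(D-1)\rceil$ bits. Word $j$ of bag $r$ forms group $(r-1)(D-1)+j$. The row with this index says that the kept bits of word $j$, read as a binary number, agree in bags $r-1$ and $r$. For $r=1$ the row is trivial.

Write clause $r$ as the equation "true literals minus slack bits equals 1", with $w$ slack bits in group $r(D-1)$. Add $2^k$ times this equation to row $r(D-1)$. The original row has absolute value below $2^k$, so the sum holds exactly when both equations hold. The resulting system is $D$-banded, and it is solvable exactly when $\varphi$ is satisfiable. ∎

## 3. A linear memory

Put $\ell=m-3\ge2$. A head walks over *sites* $1,\dots,\ell$. It starts at $i_0=1$ and visits $i_1,\dots,i_V$, where $|i_v-i_{v-1}|\le1$. Visit $v$ consists of *stages* $2v-1$ and $2v$.

Let $n_{s,i}$ be the number of stages before $s$ spent at site $i$. It is zero for $i=0$ and $i=\ell+1$. Define
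$$C=12V,\qquad \theta_{s,i}=(2i+1)C+n_{s,i}-n_{s,i+1},\qquad c_v=\theta_{2v+1,i_v}-\theta_{2v+1,i_v-1}.$$
This section uses only that each $c_v$ is an integer in $[20V,28V]$.

The *state* is $(H_0,\dots,H_\ell,x_1,\dots,x_\ell)\in\mathbb Q^{2\ell+1}$, and we set $H_{\ell+1}=0$. Visit $v$ has a *slack* $e_v$ and an *input* $u_v$, where $u_v=0$ unless $i_v=1$. With $i=i_v$, the visit does the following.

1. Add $u_v$ to $H_0$.
2. Put $y_{2v-1}=x_i$ and
$$y_{2v}=\frac{2(H_i+x_i)-H_{i-1}-H_{i+1}+e_v}{c_v-2}.\tag{1}$$
3. Add $y_{2v-1}+y_{2v}$ to $H_i$, and set $x_i=y_{2v}$.

Equation (1) says exactly that the new state satisfies
$$E_v:=c_vx_i+H_{i-1}-2H_i+H_{i+1}=e_v .$$
For $0\le v\le V$, let $X_v$ be the hyperplane $E_v=0$.

A run depends linearly on its initial state, inputs and slacks. It is *exact* if all slacks are zero. A *free run* is an exact run with zero inputs that starts anywhere in $X_0$. All other runs start at $0$ unless stated otherwise. The *test* of stage $s$ is the number $y_s-y_{s-1}$. We write $\Phi$ for the value of $H_0+\dots+H_\ell$ in the final state.

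Define walks
$$\pi_j=(2,3,\dots,j,\dots,1),\qquad \omega_1=(1,1),\qquad \omega_j=\omega_{j-1}\pi_j\omega_{j-1}\pi_j\omega_{j-1}.$$
Here $\pi_j$ goes out to site $j$ and back, so $\pi_2=(2,1)$.

**Lemma 5.**

(a) With zero input and slack, visit $v$ maps $X_{v-1}$ bijectively onto $X_v$.

(b) Suppose $i_v=1$ and visits $v+1,\dots,v'$ form $\omega_j$. With zero slacks, suitable inputs take any state in $X_v$ to any state in $X_{v'}$ that agrees with it at all sites beyond $j$.

(c) Suppose the head moves from site 1 through $2,\dots,\ell$. The $2\ell-2$ tests of these stages are linearly independent functionals on the free runs.

(d) If all inputs and slacks are nonnegative, every test has absolute value at most $70V\Phi$. Every exact run has $|\Phi|\le2\|u\|_1$.

*Proof.* (a) The dimensions agree, so we show injectivity. Suppose the new state is zero. Then the old state has $H_i+x_i=0$, and all its other coordinates are zero. If $i_{v-1}=i\pm1$, then $E_{v-1}=0$ gives $H_i=0$. If $i_{v-1}=i$, it gives $(c_{v-1}+2)x_i=0$. In both cases the old state is zero.

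(b) Two successive visits to a site $j$, with new values $y$ and $y'$, change $(H_j,x_j)$ to $(H_j+x_j+2y+y',\,y')$. So we control this pair if we can choose $y$ and $y'$ freely.

For $j=1$ the inputs allow this, by (1). The final value of $H_0$ is then determined by $E_{v'}=0$.

Let $j>1$, and consider the moment just before a visit to $j$. The head is at $j-1$. With the sites beyond $j-1$ fixed, the current hyperplane contains states with any value of $H_{j-1}$, because we can solve for $x_{j-1}$. By (a), each such state comes from a state at the start of $\pi_j$ with the same values beyond site $j-1$. By induction, the preceding $\omega_{j-1}$ can reach that state. By (1), we can therefore choose the new value of $x_j$ freely in both visits. The last $\omega_{j-1}$ sets the remaining coordinates.

(c) Suppose all these tests vanish, and $x_1=H_0=0$ before the head moves. Then all $y_s$ in these stages vanish. Hence $x=0$ and $H$ does not change. The equations $E_v=0$ give $H_{i-1}-2H_i+H_{i+1}=0$ at every site. Since $H_0=H_{\ell+1}=0$, we get $H=0$. So the common kernel of the tests has dimension at most 2. By (a), the free runs form a space of dimension $2\ell$.

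(d) First take a single unit slack, at visit $v$. The first nonzero value is $y=1/(c_v-2)$, which lies in $[1/(28V),1/(16V)]$. Each new value $y_{2v'}$ is added to its site's $H_i$ once or twice. So if $\Sigma$ is the sum of the absolute values of the new values so far, (1) bounds the next one by $4\Sigma/(16V)$. The final $\Sigma$ is therefore at most $(1+\frac1{4V})^Vy<1.3y$. Hence
$$\Phi\ge y-2(0.3y)\ge\frac1{70V},$$
and every test has absolute value at most 1.

A unit input raises $H_0$ by 1. On the other coordinates, it acts as a slack of $-1$ at this and every later visit to site 1. So $\Sigma<0.1$, every test has absolute value at most 1, and $0.8\le\Phi\le1.2$. Both claims now follow by linearity. ∎

### Programs

Fix a positive integer $B$. A *program* uses the walk $(\omega_\ell^B\pi_\ell)^L$, so $V=O(L)$. Each of its $L$ *periods* consists of $B$ *batches* $\omega_\ell$ and a *sweep* $\pi_\ell$. The program specifies:

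- one *test stage* in each sweep, among the stages of its outward visits $2,\dots,\ell$;
- an integer input vector $u^0$;
- further integer input vectors $u^k$, called *options*, each supported on one batch.

For a $0/1$ vector $z$, put $u(z)=u^0+\sum_kz_ku^k$. A run *accepts* if the tests of all test stages vanish and the final state is zero.

The program *accepts strongly with bound $K$* if, for some $z$, the exact run on $u(z)$ accepts and all its states are integral with entries at most $K/2$ in absolute value. It *accepts weakly* if, for some $z$ and some $u',e\ge0$, the run with inputs $u(z)+u'$ and slacks $e$ accepts.

**Proposition 6.** Let $D=2\ell-2$. From a $D$-banded system one can compute, in polynomial time, a program and an integer $K=\Delta(LN)^{O(1)}$ with the following properties.

1. All input vectors have entries at most $K$ in absolute value, and each batch has at most $N/B+O(\log(LN))$ options.
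2. If the system is solvable, the program accepts strongly with bound $K$.
3. If the program accepts weakly, the system is solvable.

*Proof.* **A direction for each row.** Using Lemma 5(c), choose in sweep $\tau$ a test $\psi_\tau$ outside the span of the previous $D-1$ chosen tests. Then there is a free run $g_\tau$ with
$$\psi_\tau(g_\tau)\ne0,\qquad \psi_{\tau'}(g_\tau)=0\quad(\tau-D<\tau'<\tau).\tag{2}$$
Let $b$ be a batch in one of the periods $\tau-D+1,\dots,\tau$. Lemma 5(b) gives inputs $U_{\tau,b}$, supported on $b$, whose exact run coincides with $g_\tau$ from the end of $b$ onwards.

Fix $\tau$ and normalize $\psi_\tau(g_\tau)=1$. Restricted to these at most $D$ periods, the conditions on $g_\tau$ and on all the $U_{\tau,b}$ form a solvable linear system. It has $O(1)$ unknowns and integer coefficients of size $O(L)$. By Cramer's rule we can choose a solution and scale it so that all the $U_{\tau,b}$, and their runs up to the end of period $\tau$, are integral and bounded by $L^{O(1)}$. Scale once more by an integer $Z=(LN)^{O(1)}$, fixed below. Then $|\psi_\tau(g_\tau)|\ge Z$.

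**A checksum direction.** The constant state $x=0$, $H_i=\ell+1-i$ is a free run $g_0$. All its tests vanish, and $\Phi(g_0)\ge1$. As above, each batch $b$ has integer inputs $U_{0,b}$ whose exact run is integral and equals $q_bg_0$ after the batch, for some positive integer $q_b$. These inputs, their runs and $q=\max_bq_b$ are bounded by $L^{O(1)}$, independently of $Z$.

**The options.** For each row $\tau$, add to group $\tau$ a *compulsory* column with the single entry $-t_\tau$ in row $\tau$. Its variable is fixed to 1, so the system becomes $Az=0$. Let $N'$ be the total number of columns. Distribute the columns of group $\tau$ evenly over the batches of period $\tau$. For a column $k$ in batch $b$, put
$$u^k=\sum_\tau A_{\tau k}U_{\tau,b}+\mu_kU_{0,b}.$$
Choose the integer $\mu_k$ so that the exact run on $u^k$ has $|\Phi|\le q\Phi(g_0)$. It can be computed by exact rational arithmetic, and $|\mu_k|\le\Delta ZL^{O(1)}$ by Lemma 5(d). The vectors of the compulsory columns are summed to give $u^0$. The others are options.

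Put $\Lambda=(N'+BL)q$. Give each batch $b$ the further *correction options* $\pm2^jU_{0,b}$, for $1\le 2^j\le\Lambda$. For every choice of options, the exact run has
$$|\Phi|\le\Lambda':=(N'+4BL\Lambda)\,q\,\Phi(g_0).$$
This bound does not depend on $Z$. Set $Z=70V\Lambda'+1$.

**Property 2.** Let $Az=0$. The multiples of $g_\tau$ cancel by the end of period $\tau$. So each $g_\tau$ contributes only while it is integral and bounded. All states are therefore integral and bounded by $\Delta(LN)^{O(1)}$. By (2), all chosen tests vanish.

Without corrections, the final state is $\chi g_0$, where $|\chi|\le N'q$ and $\chi=\sum_br_bq_b$ for some integers $r_b$. Reduce $r_b$ modulo $q_1$ for every $b\ge2$, and adjust $r_1$. Then all $|r_b|\le\Lambda$. So the correction options can cancel $\chi g_0$, and they do not affect the chosen tests.

**Property 3.** An accepting run is the sum of the exact run on $u(z)$ and an error run with nonnegative inputs and slacks. The final state is zero, so the error run has $\Phi\le\Lambda'$. By Lemma 5(d), its tests are smaller than $Z$ in absolute value. So the same holds for the chosen tests of the exact run.

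Suppose $\tau$ is the first row with $(Az)_\tau\ne0$. During sweep $\tau$, the exact run equals $(Az)_\tau g_\tau$ plus a combination of $g_0,g_{\tau+1},\dots,g_{\tau+D-1}$. By (2), its test is $(Az)_\tau\psi_\tau(g_\tau)$. This has absolute value at least $Z$, a contradiction. ∎

## 4. Building the memory out of jobs

### 4.1 Machine-dependent caps

In a *staged instance*, the jobs are divided into stages $1,\dots,S$. An assignment is *valid* if, for all $s$ and $i$, the load $\lambda_{s,i}$ of machine $i$ from stages $1,\dots,s$ is at most a given cap $\kappa_{s,i}$. The final caps must sum to the total size of the jobs, so a valid assignment meets them exactly.

**Lemma 7.** Suppose all sizes are positive integers at most $2Q$, and $|\kappa_{s,i}-T_s|\le Q$ for some integers $0\le T_1\le\dots\le T_S$. Then there is a scheduling instance, with $O(S)$ more jobs and $p=O(S^mQ)$, in which all jobs can be on time exactly when a valid assignment exists.

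*Proof.* Number the machines $1,\dots,m$. Put $M=(S+1)^m$, $t_i=(S+1)^{i-1}$, $r_{s,i}=T_s-\kappa_{s,i}$ and $r_{0,i}=0$. Multiply all sizes by $M$, and give the jobs of stage $s$ the due date $d_s=M(3+3sQ+T_s)$. For each $i$, add:

- an *opener* of size $3M-St_i$, with due date $3M$;
- in each stage $s$, a *spacer* of type $i$ and size $M(3Q+r_{s,i}-r_{s-1,i})+t_i$.

Suppose all jobs are on time. No two openers share a machine, so we can name the machines after their openers. The total size is $md_S$, so every final load equals $d_S\equiv0\pmod M$. Comparing digits in base $S+1$ shows that machine $i$ has exactly the spacers of type $i$.

With this placement, the load of machine $i$ after stage $s$ is
$$d_s+M(\lambda_{s,i}-\kappa_{s,i})-(S-s)t_i .$$
This is at most $d_s$ exactly when $\lambda_{s,i}\le\kappa_{s,i}$, which proves both directions. ∎

### 4.2 The construction

Let $R\ge3$ be the number of visits to site 1 in $\omega_\ell$. It depends on $m$ but **not** on $B$.

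**Proposition 8.** Consider a program with at most $\nu\geq1$ options per batch and input entries bounded by $K$. One can construct an instance on $\ell+3$ identical machines such that
$$\text{strong acceptance with bound }K\ \Longrightarrow\ \text{all jobs can be on time}\ \Longrightarrow\ \text{weak acceptance}.$$
Both $n+p$ and the construction time are at most $KR^{3\nu}(V\nu)^{O(1)}$.

We build a staged instance with $S=2V+1$ stages. Machines $0,\dots,\ell+1$ lie on a path, in which *edge $i$* joins $i$ and $i+1$. One more machine, $*$, is a twin of machine 1. Both stages of visit $v$ *check* machine $i_v$. They also check $*$ if $i_v=1$.

For now, sizes and caps are vectors $(\alpha,\gamma,\beta,\rho,\iota)\in\mathbb Z^5$, compared lexicographically. Section 4.5 turns them into integers.

**Bulk jobs.** A bulk job of *slope* $\theta$ has size $(1,0,\theta,0,0)$. Each has a *reference* machine.

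In stage $2v-1$, the edge between $i_{v-1}$ and $i_v$ is *open*, if these sites differ. In stage $2v$, both edges at $i_v$ are open. As an exception, no edge is open in a test stage or in the final stage. Stage $s$ contains the following bulk jobs.

- For each open edge $i$, there are $2K$ *transfer jobs* of slope $\theta_{s,i}$. Half have reference $i$ and half have reference $i+1$.
- Each checked machine, and in the final stage every machine, is the reference of enough *fillers* to bring its reference number of bulk jobs up to $2Ks$. Fillers of machine $i$ have slope $2Ci$. Fillers of $*$ have slope $\theta_{s,0}$ if edge 0 is open, and $2C$ otherwise.

Set $\theta_{s,-1}=-\infty$ and $\theta_{s,\ell+1}=\infty$. Note that $\theta_{s,i-1}<2Ci<\theta_{s,i}$ for all $i$.

**Control jobs.** Number the batches $b=1,\dots,BL$. Pad each with zero options, and number its options $k=0,\dots,\nu-1$. For $r=1,\dots,R$, put
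$$\gamma_{k,r}=R^k\quad(r\ne2),\qquad \gamma_{k,2}=(R-1)R^k.$$
Let $G=(R-1)\sum_kR^k$, which is half the sum of these numbers.

Consider option $k$ of batch $b$, and let $u$ be its entry at the batch's $r$-th visit to site 1. The second stage of that visit contains:

- a *real job* $(0,\gamma_{k,r},\pm u,\gamma_{k,r},b\gamma_{k,r})$, with sign $+$ for $r=2$ and sign $-$ otherwise;
- a *shadow* $(0,\gamma_{k,r},0,0,b\gamma_{k,r})$.

In *pattern $z$*, machine 1 gets the real job if $z_k=1$ and $r\ne2$, or if $z_k=0$ and $r=2$. Otherwise it gets the shadow. The other real jobs go to $*$, and the other shadows go to machine 0.

The following quantities are the same for all patterns:

- the $\gamma$-load of machine 1 after each stage;
- the $(\gamma,\rho,\iota)$-load of each machine after each batch (machines $0,1,*$ receive $\gamma$-load $G,2G,G$ per batch);
- the number $o_v$, defined as the $\beta$-load of the control jobs on machine 1 after visit $v$, plus $\sum_{v'\le v}u_{v'}(z)$.

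**Caps.** Every cap of stage $s$ has $\alpha=2Ks$. Its other coordinates are $+\infty$, with these exceptions.

1. After visit $v$, the cap of machine $i_v$ has $\gamma$ equal to its pattern value. Its $\beta$ is the total slope of its reference jobs so far, plus $o_v$ if $i_v=1$.
2. After batch $b$, the cap of $*$ has $\gamma=bG$.
3. In the final stage, $\gamma,\rho,\iota$ have their pattern values. For machines other than $*$, $\beta$ is the total reference slope, plus $o_V$ for machine 1. For $*$, it is chosen so that the caps sum to the total size.

### 4.3 Valid assignments are regular

Call an assignment *regular* if it has these three properties.

- **(R1)** Every bulk job of stage $s$ and slope $\theta$ is on a machine $i$ with $\theta_{s,i-1}\le\theta\le\theta_{s,i}$. Here $*$ counts as $i=1$.
- **(R2)** Every machine checked in stage $s$ has $\alpha$-load exactly $2Ks$ after that stage.
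- **(R3)** The control jobs follow a pattern.

**Lemma 9.** Every valid assignment is regular.

*Proof.* The final caps are met exactly. So machines $2,\dots,\ell+1$ end with $\gamma=0$, machine 0 ends with $\rho=0$, and $*$ ends with $\rho=\gamma$. Hence real jobs are on 1 or $*$, and shadows are on 0 or 1. It follows that the final bulk slope equals its reference value on every machine other than the twins. It therefore also does so on the two twins together.

**(R1) and (R2).** Give a bulk job of stage $s$ and slope $\theta$ on machine $i$ the price
$$Ci^2-n_{s,i}-i\theta ,$$
where $*$ counts as $i=1$. Moving the job from $i$ to $i+1$ changes its price by $\theta_{s,i}-\theta$. So its cheapest machines are exactly those allowed by (R1). In particular, the reference assignment minimizes the total price.

Let $\alpha_{s,i}$ be the $\alpha$-load of a machine after stage $s$. The total price on that machine equals
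$$(Ci^2-n_{S,i})\,\alpha_{S,i}\;-\;i\cdot(\text{its final bulk slope})\;+\sum_{s\text{ checking it}}\alpha_{s,i}.$$
Summed over all machines, the first two terms have their reference values. Each term of the last sum is at most its reference value $2Ks$. So the total price is at most the minimum. Equality follows, and it gives (R1) and (R2).

**(R3).** By (R2), the lexicographic caps on checked machines bound their $\gamma$-loads. Let $\Gamma_b$ be the $\gamma$-load of $*$ after batch $b$. Then $\Gamma_b\le bG$. In terms of the final load of $*$, we also have $\sum_b\Gamma_b=(BL+1)\gamma-\iota$. So this sum has its pattern value, and $\Gamma_b=bG$ for every $b$. In the same way, machine 1 has $\gamma$-load $2bG$ after batch $b$.

In each batch, machine 1 therefore receives real jobs of total $\gamma$-size $G$, and shadows of total $\gamma$-size $G$.

Consider any subfamily of the $\gamma_{k,r}$ with sum $G$. Option $k$ contributes $j_kR^k$, where $|j_k-(R-1)|<R$. Reducing modulo successive powers of $R$ gives $j_k=R-1$ for every $k$. So, for each $k$, the subfamily contains either only $r=2$ or exactly the indices $r\ne2$.

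Thus the real jobs of the batch follow a pattern $z$, and the shadows follow a pattern $z'$. Put $\delta=\sum_k(z_k-z'_k)R^k$. After the batch's first visit to site 1, the $\gamma$-load of machine 1 minus its cap is $\delta$. After the second visit it is $(2-R)\delta$. Both are at most 0, so $\delta=0$ and $z=z'$. ∎

### 4.4 Regular assignments are runs

Fix a regular assignment with pattern $z$. We compare it with the reference assignment after each stage.

Let $a_i$ and $f_i$ be the excess in the number and in the total slope of bulk jobs to the right of edge $i$. Here $*$ is located at position 1. Let $f_*$ be the excess bulk slope on $*$ alone.

If stage $s$ checks site $i$, then (R2) gives $a_{i-1}=a_i$. Call this value $y_s$. For $i\ge1$, let $H_i$ be the sum of these values at site $i$ so far, and let $x_i$ be the latest one, initially 0. Let $H_0$ be $f_*$ plus the sum of the inputs $u_v(z)$ so far.

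By (R1), only jobs of slope $\theta_{s,i}$ can cross edge $i$ in stage $s$, relative to the reference. Such jobs exist only if that edge is open. Hence:

> In stage $s$, the quantity $f_i-\theta_{s,i}a_i$ does not change, and $a_i$ changes only if edge $i$ is open.

This has four consequences.

**(i) The old value is read back.** After a visit to site $i$,
$$(a_0,\dots,a_\ell)=(x_1,\dots,x_i,x_i,\dots,x_\ell).\tag{3}$$
This follows by induction. In the first stage of visit $v$, an edge at $i_v$ that holds $x_{i_v}$ stays closed. So $y_{2v-1}$ is the old value of $x_{i_v}$. After the second stage, both edges at $i_v$ hold the new value, and no other edge has changed.

**(ii) The chosen tests vanish.** In a test stage $s$ no edge is open, and an edge at the checked site holds $y_{s-1}$. So $y_s=y_{s-1}$.

**(iii) The slopes record $H$.** After a stage $s$ at site $i$, the slope of edge $i$ rises by 1 and that of edge $i-1$ falls by 1. Both edges hold $y_s$. By induction, after every stage $s\le2V$,
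$$f_0=\theta_{s+1,0}\,a_0+H_1,\qquad f_i=\theta_{s+1,i}\,a_i+H_{i+1}-H_i\quad(1\le i\le \ell).\tag{4}$$

**(iv) The caps give the slacks.** After visit $v$ to site $i$, the $\beta$-load of machine $i$ minus its $\beta$-cap is $f_{i-1}-f_i$ if $i\ge2$. It is $f_0-f_1-H_0$ if $i=1$. By (4), in both cases this equals $-E_v$.

So $(H,x)$ is a run in the sense of Section 3, and its chosen tests vanish. Its slacks are the unused parts of the $\beta$-caps. Its inputs are $u(z)+u'$, where $u'_v$ is the increase of $f_*$ since the previous visit to site 1.

We claim that $u'\ge0$. From one check of the twins to the next, (R2) says that $*$ receives as many bulk jobs as in the reference. If edge 0 is open in this interval, then the interval is a single stage, and the fillers of $*$ have slope $\theta_{s,0}$. Otherwise its fillers have slope $2C$, and every job that (R1) allows on $*$ has slope at least $2C$. In both cases the reference jobs of $*$ have the least available slope. So $f_*$ does not decrease over the interval.

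Finally, the walk ends at site 1, and the final stage changes none of $a_i,f_i,f_*$. So the final caps are met exactly if and only if all $a_i$, all $f_i$ and $H_0$ vanish. By (3) and (4), this means that the final state is zero.

### 4.5 Proof of Proposition 8

A valid assignment is regular by Lemma 9. Its checked machines meet the $\alpha$- and $\gamma$-coordinates of the caps of type 1 exactly, so the slacks of its run are nonnegative. By Section 4.4, the program accepts weakly.

Conversely, take a strongly accepting run on $u(z)$. Assign the control jobs by pattern $z$, and put all fillers on their reference machines. In each stage $s$, split the transfer jobs so that $a_i=y_s$ on each open edge. This is possible because each $a_i$ changes by an integer of absolute value at most $K$.

By (3) and the vanishing tests, closed edges at the checked site already hold $y_s$. So the assignment is regular, and its run is the given one. It therefore satisfies all caps of checked machines and all final caps. An unchecked machine has at most $2K(s-1)+K$ reference jobs after stage $s$, and an excess of at most $K$. So its cap holds too, and the assignment is valid.

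It remains to turn vectors into integers. For $j=2,\dots,5$, let $M_j$ bound the absolute value of coordinate $j$ over all subset sums and all finite cap entries. Replace $+\infty$ by $M_j$. Give the coordinates the weights $Q_5=1$ and $Q_{j-1}=(2M_j+1)Q_j$. On the relevant vectors, this linear map is injective and preserves the lexicographic order.

With $Q=Q_1$, all sizes become positive and at most $2Q$. The caps of stage $s$ lie within $Q$ of $2KsQ$. The bounds for $\gamma,\rho,\iota$ are $R^\nu V^{O(1)}$, and the bound for $\beta$ is $K(V\nu)^{O(1)}$. So $Q\le KR^{3\nu}(V\nu)^{O(1)}$. There are $O(VK+V\nu)$ jobs. Lemma 7 completes the proof. ∎

## 5. Weighted tardy jobs: proof of Theorem 2

Discard jobs with negative due dates, and sort the rest so that $0\le d_1\le\dots\le d_n$. Given an assignment of the on-time jobs, let $\lambda_{k,i}$ be the load of machine $i$ from jobs $1,\dots,k$. The assignment is feasible exactly when $\lambda_{k,i}\le d_k$ for all $k$ and $i$.

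We use a standard fact: *two sequences of $p$ integers from $[1,p]$ have nonempty subsequences of equal sum.* To see this, take the $p+1$ prefix sums of the sequence with the smaller total. Round each up to the nearest prefix sum of the other sequence. Two of them are rounded by the same amount in $\{0,\dots,p-1\}$, and subtracting gives the claim.

The next lemma is the balancing principle of [7, 2]. We include a short proof.

**Lemma 10.** Every feasible set of on-time jobs has a feasible assignment with $|\lambda_{k,h}-\lambda_{k,i}|\le2p^2$ for all $k,h,i$.

*Proof.* Take a feasible assignment minimizing $\sum_{k,i}\lambda_{k,i}^2$. Suppose $\lambda_{k,h}-\lambda_{k,i}>2p^2$. Consider the last $p$ jobs on $h$ up to index $k$, and the first $p$ jobs on $i$ after index $k$. Swap nonempty subsets of equal total size. If $i$ has fewer than $p$ later jobs, instead move one of these jobs from $h$ to $i$.

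In every affected prefix, an amount in $(0,p^2]$ moves from $h$ to $i$, across a gap larger than $p^2$. No maximum load increases, and the sum of squares decreases. This is a contradiction. ∎

The new step locates the total on-time load of every prefix. It is a proximity argument in the style of [4]. Let $x$ be an optimal solution of
$$\max\sum_jw_jx_j\qquad\text{subject to}\qquad Y_k:=\sum_{j\le k}p_jx_j\le md_k\ \ (1\le k\le n),\quad x\in[0,1]^n .$$
To compute it, scan the jobs and add each in full. Whenever the current constraint fails, remove the excess volume from the jobs of least ratio $w_j/p_j$. This is the matroid greedy algorithm on unit pieces, and it takes $O(n\log n)$ time with a heap.

**Lemma 11.** Some optimal on-time set, with indicator vector $z$, has $|D_k|<4mp^2$ for all $k$, where $D_k=\sum_{j\le k}p_j(z_j-x_j)$.

*Proof.* Choose an optimal $z$ minimizing $\sum_k|D_k|$, and assign it as in Lemma 10. Suppose $|D_k|\ge4mp^2$. Let $[k_1,k_2]$ be the maximal interval around $k$ on which $|D_j|\ge3mp^2$. The sign of $D_j$ is constant there.

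The sequence $|D_j|$ increases at $mp$ or more indices in $[k_1,k]$. If $k_2<n$, it decreases at $mp$ or more indices in $(k,k_2+1]$. One of these two families consists of on-time jobs with $x_j<1$. The other consists of tardy jobs with $x_j>0$.

At least $p$ jobs of the on-time family share a machine $i$. Replace a nonempty subset of these $p$ jobs by a subset of the tardy family of equal total size, placed on $i$. If $k_2=n$, instead change the status of a single job of the first family, using any machine $i$ if the job is added.

Let $z+g$ be the result. Its prefix volumes differ from those of $z$ only on $[k_1,k_2]$. They change by at most $p^2$, in the direction that reduces $|D_j|$, and they do change at $k$. We claim that $z+g$ is feasible, and that $x-\eta g$ is feasible for the linear program for small $\eta>0$. The bounds $0\le x-\eta g\le1$ hold by the choice of the families.

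- If $D_k>0$, the prefix loads of the schedule only decrease. The affected constraints for $x$ are slack, since $Y_j<Y_j+D_j\le md_j$.
- If $D_k<0$, the prefix volumes of $x$ only decrease. On $[k_1,k_2]$, the average load is at most $d_j-3p^2$. By Lemma 10, machine $i$ has room for $p^2$ more.

Optimality of $x$ gives $\sum_jw_jg_j\ge0$. So $z+g$ is optimal and has smaller $\sum_k|D_k|$, a contradiction. ∎

By Lemmas 10 and 11, some optimal schedule satisfies
$$|\lambda_{k,i}-Y_k/m|\le6p^2\qquad\text{for all }k,i.\tag{5}$$
Run the Lawler–Moore dynamic program on these load vectors only. At step $k$, it either rejects job $k$ or adds it to a machine whose load stays at most $d_k$. There are $O(p^{2m})$ states per step and $m+1$ transitions per state. This proves Theorem 2. ∎

## 6. Proof of Theorem 1

**Lower bound.** Here $D=2\ell-2=2m-8$. Lemma 4 and Propositions 6 and 8 turn a formula $\varphi$ into a scheduling instance in which all jobs can be on time exactly when $\varphi$ is satisfiable. Both $n+p$ and the construction time are at most
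$$2^{w/(2m-9)}\,R^{6w/B}\,|\varphi|^{O(1)} .$$
So an algorithm with running time $O((n+p)^c)$ gives
$$\sigma\le c\left(\frac1{2m-9}+\frac{6\log_2R}B\right).$$
This holds for every constant $B$, and $R$ does not depend on $B$. Hence $c\ge(2m-9)\sigma$. An algorithm for any of the three objectives decides whether all jobs can be on time.

**Upper bound.** Consider first $\sum U_j$ and $\sum p_jU_j$. We express as a formula the existence of a schedule that satisfies (5) and meets a given objective bound.

The formula scans the jobs and guesses, for each, a machine or rejection. It maintains the objective value and the $m$ offsets $\lambda_{k,i}-\lfloor Y_k/m\rfloor$. Each offset has $2\log_2p+O(1)$ bits. The counters are updated and checked one at a time, each by a circuit of size $O(\log(np))$.

A bag holds the current counters, the current guess and one such circuit. So the formula has size $O(n\log(np))$ for fixed $m$, and
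$$w\le2m\log_2p+O(m+\log(np)),$$
with an absolute implicit constant.

For every $s>\sigma$, binary search on the objective now takes time $O(p^{2sm}(np)^{c_s})$, where $c_s$ does not depend on $m$.

For $L_{\max}$, list scheduling in due-date order shows that the optimum is within $p$ of the lower bound $\max_k\big((p_1+\dots+p_k)/m-d_k\big)$. So binary search over shifts of the due dates reduces it to $\sum U_j$.

In all three cases $\limsup_m\operatorname{ex}(m)/m\le2\sigma$. Together with the lower bound, this proves the theorem. ∎

## 7. Unrelated machines: proof of Theorem 3

A *counter program* has $m$ integer registers, initially zero. It is a sequence of instructions of two kinds.

- $\operatorname{move}(i,i',q,Y)$: choose an integer $y\in[0,Y]$, and move the amount $yq$ from register $i$ to register $i'$.
- $\operatorname{assert}(i,t)$: require that register $i$ equals $t$.

The program accepts if some choices satisfy all assertions and leave all registers zero.

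**Lemma 12.** Suppose a counter program has $S$ instructions, and all its moves have $q\le q_{\max}$ and $qY\le K$. Then acceptance reduces to meeting all due dates on $m$ unrelated machines, with $p=O(Sq_{\max})$ and $n=O(S^3K)$.

*Proof.* End a stage after each assertion, and let a last stage assert that all registers are zero. The assertions on register $i$ divide the stages into *epochs* $k=1,2,\dots$ of machine $i$.

A move creates $Y$ jobs of *value* $q$, *allowed* on $i$ and $i'$. Putting $y$ of them on $i'$ represents the choice $y$. On an allowed machine that is in its $k$-th epoch, such a job takes time $kq$.

The assertions prescribe the total value that each machine receives in each epoch. We may assume these prescribed values lie in $[0,SK]$, since otherwise the program rejects.

Give the jobs of stage $s$ the due date $sZ$, where $Z=(S+1)SK$. For each machine asserted in stage $s$, add fillers that bring its prescribed load to exactly $sZ$. A filler is allowed only on that machine. It takes time 1 there and has value $1/k$, where $k$ is the machine's epoch. Every job takes time $(S+1)q_{\max}+1$ on machines where it is not allowed.

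Accepting choices give a feasible schedule, since the move jobs add at most $Z$ to a machine in any epoch.

Conversely, take a feasible schedule. Let $t_{i,k}$ be the time that machine $i$ spends on jobs of its epoch $k$, and let $t^*_{i,k}$ be the prescribed time. The due dates bound each prefix sum of $(t_{i,k})_k$ by that of $(t^*_{i,k})_k$. Since $1/k$ is strictly decreasing, summation by parts gives
$$\text{total value}\ \le\ \sum_{i,k}\frac{t_{i,k}}k\ \le\ \sum_{i,k}\frac{t^*_{i,k}}k\ =\ \text{total value}.$$
Equality in the first step puts every job on an allowed machine. Equality in the second makes all prefix sums tight. So all assertions hold. ∎

Now take a formula with the slots of Lemma 4. Splitting long clauses enlarges the bags by at most two, so we may assume that clauses have at most three literals.

**Representation.** Put $g=m-4$ and fix a constant $B$. Split the slots into $g$ words, and each word into $B$ blocks of at most $k=\lceil w/(gB)\rceil$ bits. Choose distinct primes $q_1,\dots,q_B$ in $[2^k,2^{k+B}]$.

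An integer $X$ represents the word whose $b$-th block is given by the low bits of $X\bmod q_b$. By the Chinese remainder theorem, every word has a representative in $[0,K_0)$, where $K_0=\prod_bq_b=O(2^{w/g})$. We use $h=g+1$ data registers, a *source*, a *spare* and an *accumulator*.

**Reading residues.** Let $q$ be a product of at most three of the primes, and put $W=q+1$. The following routine tests any condition on the residues modulo $q$ of the data registers $X_1,\dots,X_h$, and restores all registers. A move of either sign stands for two move instructions.

1. For each $j$, move $y_jW^{j-1}$ from register $j$ to the accumulator, where $0\le y_j<q$.
2. For each $j$, move a multiple of $q$, of either sign, from register $j$ to the spare, and assert that register $j$ is zero. Then move any amount back and assert that the spare is zero. Since $W\equiv1\pmod q$, this verifies $y_j=X_j\bmod q$.
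3. For each permitted residue vector, read as a base-$W$ number $r$, optionally move $W^h+r$ from the accumulator to the spare. Assert that the accumulator equals $-W^h$. This forces exactly one such move, with $r=\sum_jy_jW^{j-1}$. Move any amount back and assert that the spare is zero.
4. For each $j$, move $y'_jW^{j-1}$ from the accumulator to register $j$, where $0\le y'_j<q$. Assert that the accumulator is zero. This forces $y'=y$.

**The program.** First fill $g$ data registers from the source with arbitrary values in $[0,K_0)$. At each bag, test its clause with the routine.

To pass to the next bag, treat the words in turn. Fill the unused data register from the source, compare the kept bits prime by prime, and empty the old register into the source. At the end, return everything to the source. This program accepts exactly when the formula is satisfiable.

**Size.** We have $W^h=O(2^{6w/B})$. So $q_{\max}=O(2^{6w/B})$, $S=O(|\varphi|2^{6w/B})$ and $K=O(2^{w/g}+2^{6w/B})$. By Lemma 12, an algorithm with running time $p^cn^a$ gives
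$$\sigma\le \frac ag+O\!\left(\frac{a+c}B\right),$$
with an absolute implicit constant. Letting $B$ grow yields $a\ge(m-4)\sigma$. ∎
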